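\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\teta}{\widehat{\eta}}
\newcommand{\ag}{\mathsf{A}_g}
\newcommand{\mg}{\mathsf{M}_g}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Hodge theoretic projective structure on a long handle]{The Hodge theoretic
projective structure on a Riemann surface with a long handle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hodge theory and uniformization each put a canonical projective structure on a compact
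Riemann surface. Biswas, Colombo, Frediani and Pirola showed that, in every genus
$g\geq 2$, the two do not always agree. Their proof differentiates both structures over the
moduli space of curves, and relies on theorems of Zograf--Takhtadzhyan and Masur about the
Weil--Petersson metric. We give an elementary proof that takes place at one point of one
surface. In the middle of a long handle, the area theorem forces the Schwarzian coefficient
of the uniformization structure to be close to $0$, while Stokes' theorem forces that of the
Hodge theoretic structure to be close to $1/12$. The argument is the same for all $g\geq 1$,
and it shows that the developing map of the Hodge theoretic structure of such a surface is
not even injective. Short proofs of the other two theorems of these authors are included.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

Fix a compact connected Riemann surface $C$ of genus $g$, put $S=C\times C$, and write
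$\Delta$ for the diagonal of $S$. Using the Hodge decomposition of $H^1(C,\C)$, Colombo,
Frediani and Ghigi \cite{CFG} defined a form
$$
\teta\,\in\, H^0(S,\,\Omega^2_S(2\Delta))
$$
that restricts to $1$ on $\Delta$ and changes sign when the two factors are exchanged. The
expansion of $\teta$ along $\Delta$ determines a projective structure $\beta^\eta(C)$ on $C$.
A second one, $\beta^u(C)$, comes from uniformization. As $C$ varies, they become sections
$\beta^\eta$ and $\beta^u$ of the bundle ${\mathcal P}_g\longrightarrow\mg$ of projective
structures over the moduli space of curves. Our aim is an elementary proof of the following
theorem of Biswas, Colombo, Frediani and Pirola.

\begin{teo}[{\cite[Theorem 1.1]{BCFP}}]\label{th1}
For every $g\geq 2$, the sections $\beta^\eta$ and $\beta^u$ of
${\mathcal P}_g\longrightarrow\mg$ are distinct.
\end{teo}

The proof in \cite{BCFP} compares the $(1,1)$--forms $\debar(\beta^\eta)$ and
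$\debar(\beta^u)$ on $\mg$. The second is the Weil--Petersson form, by a theorem of Zograf and
Takhtadzhyan \cite{ZT}. For $g\geq 3$ the first is shown to degenerate along the hyperelliptic
locus. The case $g=2$ needs Theorem \ref{th2} below, together with Masur's asymptotics for the
Weil--Petersson metric \cite{Ma}. One could instead express $\beta^\eta-\beta^u$ through the
variation of the Selberg zeta function, by a formula of Takhtajan and Zograf (recalled in
\cite{EFW}), but this requires still more analysis.

Our strategy is to evaluate the two structures directly. At the origin of a local coordinate
$w$, a projective structure $P$ is described by a number $s(P,w)$, one sixth of the Schwarzian
derivative of its charts. Suppose that $C$ has a handle isomorphic to the cylinder
$\{|\im w|<T\}/2\pi\Z$, with $T>4$. We show that
\begin{equation}\label{two}
\big|s(\beta^u,w)\big|\,\leq\,\frac1{T^2}
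\qquad\text{and}\qquad
\Big|s(\beta^\eta,w)-\frac1{12}\Big|\,\leq\,\frac1{\sqrt T}\, .
\end{equation}
The first inequality is the area theorem for univalent functions. The second is obtained by
cancelling the pole of $\teta$ against a truncated cotangent and applying Stokes' theorem.
Taking $T=200$ gives Theorem \ref{th1}. No family of curves enters the argument. It also covers
$g=1$, produces explicit curves, and separates $\beta^\eta(C)$ from every projective structure
with injective developing map (see Theorem \ref{main} and Remark \ref{explicit}).

The other two theorems of \cite{BCFP} are not needed for this, but they too have short direct
proofs, which we include. Let $\tau:\mg\longrightarrow\ag$ be the Torelli map to the moduli
space of principally polarized abelian varieties, and let $\omega_S$ be the Siegel K\"ahler
form on $\ag$.

\begin{teo}[{\cite[Theorem 1.2]{BCFP}}]\label{th2}
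For $g\geq 2$ there is a constant $c\neq 0$ such that
$\debar(\beta^\eta)=c\,\tau^*\omega_S$ on $\mg$.
\end{teo}

\begin{teo}[{\cite[Theorem 1.3]{BCFP}}]\label{th3}
Among the sections of $\Omega^2_S(2\Delta)$ that restrict to $1$ on $\Delta$, exactly one has
its class in $H^2(S\setminus\Delta,\,\C)$ of pure type $(1,1)$, namely $\teta$.
\end{teo}

The tools have a long history. The form $\teta$ is the classical Schiffer kernel. Lemma
\ref{energy} is an inequality of Grunsky type, of the kind found by Bergman and Schiffer
\cite{BS} for plane domains; see \cite{SS} for such inequalities on compact surfaces. Cutting
off a pole is the usual way to represent a Schiffer variation, as in \cite{CPT}. Lemma
\ref{area} is the Kraus--Nehari bound. That the covering map of a plane domain has a large
Schwarzian along a long annulus goes back to Kra and Maskit \cite{KM} (see also
\cite[\S\,2.4]{BBB}), and the limit $1/12$ in \eqref{two} is what the pinching formulas of
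\cite[Ch.~III]{Fa} lead one to expect. What appears to be new is the use of \eqref{two} to
prove Theorem \ref{th1}. For Theorem \ref{th2} we only combine two classical formulas: Rauch's
variational formula, and the expression of the Schiffer kernel through the period matrix (see
for instance \cite[\S\,4.1]{HKK}), which we rederive. Concerning Theorem \ref{th3}, the class
of $\teta$ has since been determined completely by Looijenga \cite{Lo}. We use no result of
\cite{BCFP}, and from \cite{CFG} only the construction of $\teta$.

Section \ref{se2} fixes the conventions on projective structures and contains the first
inequality in \eqref{two}. Section \ref{se3} recalls the definition of $\teta$ and contains the
second. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{se4}, and Theorem
\ref{th3} in Section \ref{se5}.

\section{Projective structures and long cylinders}\label{se2}

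A \emph{projective structure} $P$ on $C$ is a maximal holomorphic atlas with values in
${\mathbb P}^1$ whose transition maps are locally M\"obius transformations. Let $w$ be a
holomorphic coordinate centered at $x\in C$. Exactly one germ at $x$ of a chart of $P$ has the
form
\begin{equation}\label{chart}
F(w)\,=\,\frac1w-s\,w+O(w^2)\, ,
\end{equation}
and we set $s(P,w):=s$. If $f$ is a chart of $P$ that is finite at $x$, then $F$ equals
$f'(0)/(f-f(0))$ plus a constant. Hence
$$
\frac{f'(0)f'(w)}{(f(w)-f(0))^2}\,=\,\frac1{w^2}+s+O(w)\, ,
$$
and $6s$ is the Schwarzian derivative of $f$ at $0$. For an arbitrary local coordinate $z$ we
obtain a holomorphic function $s_P(x):=s(P,\,z-z(x))$. Projective structures form an affine
space over $H^0(C,K_C^{\otimes 2})$, with $P-Q=(s_P-s_Q)\,dz^2$; see \cite{Gu}.

Consider a section of $\Omega^2_S(2\Delta)$ that restricts to $1$ on $\Delta$ and changes sign
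under the exchange of the factors. Near $\Delta$ it reads
\begin{equation}\label{bidiff}
\Big(\frac1{(z_1-z_2)^2}+k(z_1,z_2)\Big)\,dz_1\wedge dz_2
\end{equation}
with $k$ holomorphic, where $z_1,z_2$ are the two pullbacks of $z$. The projective structure
attached to it is the one with $s_P=k(z,z)$; see \cite[Theorem 3.2]{BR}.

Any chart of $P$ continues analytically to a \emph{developing map}
$\widetilde C\longrightarrow{\mathbb P}^1$ on the universal cover. We call $P$
\emph{univalent} if this map is injective. The structure $\beta^u(C)$ is univalent by
definition, and this is the only property of it that will be used.

\begin{defin}
For $T>0$ put $A_T:=\{w\in\C\,\mid\,|\im w|<T\}/2\pi\Z$. A \emph{cylinder} $A_T\subset C$ is a
holomorphic embedding of $A_T$ in $C$. It is \emph{essential} if
$\pi_1(A_T)\longrightarrow\pi_1(C)$ is injective. Given a cylinder, $x$ denotes the image of
$0$, and $w$ is used as a coordinate centered at $x$.
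\end{defin}

\begin{lemma}\label{area}
If $A_T\subset C$ is an essential cylinder and $P$ is univalent, then $|s(P,w)|\leq T^{-2}$.
\end{lemma}

\begin{proof}
Lift the inclusion $A_T\subset C$ to a map from the strip $|\im w|<T$ to $\widetilde C$. The
lift is injective because the cylinder is essential. Composing it with a developing map, we see
that the germ $F$ in \eqref{chart} extends to an injective meromorphic function on the disc
$|w|<T$. The area theorem \cite[Theorem 14.13]{Ru} states that $\sum n|c_n|^2\leq 1$ whenever
$\zeta^{-1}+\sum_{n\geq0}c_n\zeta^n$ is holomorphic and injective on $0<|\zeta|<1$. Apply it to
$T\,F(T\zeta)$, for which $c_1=-T^2s(P,w)$.
\end{proof}

\section{An inequality for the intrinsic 2-form}\label{se3}

\subsection{Definition of $\teta$}

Let $w$ be a coordinate centered at $x\in C$. A meromorphic $1$--form with no pole outside $x$
has a class in $H^1(C\setminus\{x\},\C)=H^1(C,\C)$. By Riemann--Roch and the Hodge
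decomposition, there is a unique such form $\eta_x$ satisfying
\begin{equation}\label{eta}
\eta_x\,=\,\Big(\frac1{w^2}+h(w)\Big)dw\ \text{ near } x\, ,
\qquad [\eta_x]\,\in\, H^{0,1}(C)\, ,
\end{equation}
with $h$ holomorphic. The form $\teta$ of \cite{CFG} assembles these. If $z$ is a coordinate on
$U\subset C$, then $\teta=dz_1\wedge\eta_x$ along $\{x\}\times C$ for each $x\in U$, where
$\eta_x$ is formed with $w=z-z(x)$. Comparison with \eqref{bidiff} gives
\begin{equation}\label{seta}
s(\beta^\eta,w)\,=\,h(0)\, .
\end{equation}

\subsection{Cancelling the pole}

Call a function $\varphi\in C^\infty(C\setminus\{x\})$ a \emph{test function} if $\varphi-1/w$
extends smoothly across $x$. For a form $\alpha$ of type $(1,0)$ or $(0,1)$, written locally as
$f\,dz$ or $f\,d\overline z$, put
$\|\alpha\|^2:=\int_C|f|^2\,\frac i2\,dz\wedge d\overline z$.

\begin{lemma}\label{energy}
For every test function $\varphi$, the form $\sigma:=\eta_x+d\varphi$ extends to a smooth
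closed form on $C$ with class in $H^{0,1}(C)$, and
$$
\|\eta_x+\partial\varphi\|\,\leq\,\|\debar\varphi\|\, .
$$
\end{lemma}

\begin{proof}
The poles of $\eta_x$ and $d\varphi$ cancel, and $[\sigma]=[\eta_x]$. So $\sigma$ is
cohomologous to $\overline\theta$ for some holomorphic $1$--form $\theta$. By Stokes' theorem,
\[
\|\eta_x+\partial\varphi\|^2-\|\debar\varphi\|^2
\,=\,\frac i2\int_C\sigma\wedge\overline\sigma
\,=\,\frac i2\int_C\overline\theta\wedge\theta\,=\,-\|\theta\|^2\,\leq\,0\, .\qedhere
\]
\end{proof}

\begin{prop}\label{twelfth}
If $A_T\subset C$ is a cylinder with $T>4$, then
$\big|s(\beta^\eta,w)-\frac1{12}\big|\leq T^{-1/2}$.
\end{prop}

\begin{proof}
Since $T-2>T/2$, there is a smooth function $\chi:\R\longrightarrow\R$, with compact support in
$(-T,T)$, such that $\chi=1$ on $[-2,2]$ and $|\chi'|\leq 2/T$. Define
$$
\varphi\,:=\,\chi(\im w)\cdot\frac12\cot\frac w2\ \text{ on } A_T\setminus\{x\}\, ,
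\qquad \varphi\,:=\,0\ \text{ on } C\setminus A_T\, .
$$
This is a test function, because $\frac12\cot\frac w2=\frac1w-\frac w{12}+O(w^3)$.

For $|\im w|\geq2$ we have $|\cot\frac w2|\leq\frac{e^2+1}{e^2-1}<2$. Therefore the coefficient
of
$$
\debar\varphi\,=\,\frac i4\,\chi'(\im w)\cot\frac w2\ d\overline w
$$
is at most $1/T$ in absolute value. The area of $A_T$ is $4\pi T$, so
$\|\debar\varphi\|^2\leq 4\pi/T$.

The disc $|w|<2$ embeds in $A_T$, and $\chi(\im w)=1$ on it. There
$\eta_x+\partial\varphi=G(w)\,dw$, where $G$ is holomorphic and $G(0)=h(0)-\frac1{12}$. The
mean value inequality and Lemma \ref{energy} now give
$$
4\pi\,\Big|h(0)-\frac1{12}\Big|^2\,\leq\,\|\eta_x+\partial\varphi\|^2
\,\leq\,\|\debar\varphi\|^2\,\leq\,\frac{4\pi}T\, .
$$
In view of \eqref{seta}, this is the assertion.
\end{proof}

\section{The Hodge theoretic projective structure}\label{se4}

\subsection{Comparison with uniformization}

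The following statement contains Theorem \ref{th1}.

\begin{teo}\label{main}
If $C$ contains an essential cylinder $A_T$ with $T\geq200$, then $\beta^\eta(C)$ is not
univalent; in particular $\beta^\eta(C)\neq\beta^u(C)$. Such surfaces exist in every genus
$g\geq1$.
\end{teo}

\begin{proof}
By Proposition \ref{twelfth},
$$
|s(\beta^\eta,w)|\,>\,\frac1{12}-\frac1{14}\,=\,\frac1{84}\,>\,\frac1{T^2}\, ,
$$
so $\beta^\eta(C)$ is not univalent by Lemma \ref{area}.

For the existence, attach a handle to a compact Riemann surface of genus $g-1$. That is, take
two disjoint coordinate discs $|\zeta|<1$ and $|\zeta'|<1$, remove from each the closed disc of
radius $e^{-2T}$, and identify the two remaining annuli by $\zeta\zeta'=e^{-2T}$. The result has
genus $g$, and $\zeta=e^{iw-T}$ embeds $A_T$ in it. The core circle of this cylinder does not
separate the surface, so it has infinite order in homology. Hence the cylinder is essential.
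\end{proof}

\begin{remark}\label{explicit}
An explicit example of genus $g$ is the curve
$$
y^2\,=\,(z^2-\varepsilon^2)(1-\varepsilon^{2g}z^{2g})\, ,\qquad
\varepsilon=e^{-T}\, ,\quad T\geq200\, .
$$
Indeed, $z=e^{iw}$ identifies $A_T$ with the annulus $\varepsilon<|z|<1/\varepsilon$. This
annulus contains no branch point and surrounds exactly two, so its preimage consists of two
copies of $A_T$. Each copy has connected complement, and is therefore essential.
\end{remark}

\subsection{Variation over the moduli space}

Let $g\geq2$. Theorem \ref{th2} is a statement about orbifolds, so we work with the universal
curve ${\mathcal C}\longrightarrow B$ over Teichm\"uller space. A section $\beta$ of
${\mathcal P}_g$ over $B$ is holomorphic when, for every relative coordinate $z$ on an open set
$U\subset{\mathcal C}$, the function $s_\beta$ is holomorphic on $U$. The cotangent space of $B$
at $C$ is $H^0(C,K_C^{\otimes2})$, so the difference of two sections is a $(1,0)$--form. By
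definition $\debar(\beta)=\debar(\beta-\beta^0)$, where $\beta^0$ is any local holomorphic
section.

Let $a_1,\dots,a_g,b_1,\dots,b_g$ be a symplectic basis of $H_1(C,\Z)$ given by the marking. Let
$\omega_1,\dots,\omega_g$ be the holomorphic $1$--forms with $\int_{a_j}\omega_k=\delta_{jk}$,
and put $Z_{jk}=\int_{b_j}\omega_k$. The matrix $Z$ is symmetric, $Y:=\im Z$ is positive
definite, and $Z$ is a holomorphic lift of $\tau$ to the Siegel space. With a suitable
normalization of the Siegel metric,
$$
\tau^*\omega_S\,=\,\frac i2\,\tr\big(Y^{-1}dZ\wedge Y^{-1}d\overline Z\big)\, .
$$
We need two classical facts.
\begin{enumerate}
\item \emph{The reciprocity law} \cite[\S\,III.3]{FK}. Let $w$ be a coordinate centered at $x$,
and write $\omega_j=f_j\,dw$ at the point $x$. Let $\nu_x$ be the meromorphic $1$--form with
principal part $dw/w^2$ at $x$, no other pole, and zero $a$--periods. Then
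$\int_{b_j}\nu_x=2\pi i f_j$.

\item \emph{Rauch's formula} \cite{Ra}. We have $dZ_{jk}=\kappa\,\omega_j\omega_k$, where
$\kappa\neq0$ is a constant depending only on the normalization of Serre duality. In other
words, the codifferential of $\tau$ is the multiplication of holomorphic $1$--forms.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th2}]
Write $\eta_x=\nu_x-\sum_j\lambda_j\omega_j$ with $\lambda\in\C^g$. The $a$--periods of this
form are $-\lambda$, so \eqref{eta} says that it is cohomologous to
$-\sum_j\lambda_j\overline\omega_j$. Equating the $b$--periods, we find
$2\pi if-Z\lambda=-\overline Z\lambda$, that is, $\lambda=\pi Y^{-1}f$. Let $h^0(x)$ be the
constant term in the Laurent series of $\nu_x/dw$. Then \eqref{seta} becomes
\begin{equation}\label{schiffer}
s(\beta^\eta,w)\,=\,h^0(x)-\pi\sum_{j,k}(Y^{-1})_{jk}\,f_jf_k\, .
\end{equation}

Now let $x$ vary in the domain $U\subset{\mathcal C}$ of a relative coordinate $z$, with
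$w=z-z(x)$. The spaces $H^0(C,K_C(2x))$, where $C$ is the fiber through $x$, all have dimension
$g+1$. So they form a holomorphic vector bundle on $U$. The coefficient of $dw/w^2$ and the $g$
$a$--periods trivialize this bundle holomorphically, and $\nu_x$ is the constant section
$(1,0,\dots,0)$. Hence $h^0$ is holomorphic on $U$. By \eqref{schiffer} and Rauch's formula,
$$
\beta^0\,:=\,\beta^\eta+\pi\sum_{j,k}(Y^{-1})_{jk}\,\omega_j\omega_k
\,=\,\beta^\eta+\frac\pi\kappa\,\tr\big(Y^{-1}dZ\big)
$$
is therefore a holomorphic section. In particular $\beta^\eta$ is smooth. Since
$\debar(Y^{-1})=-\frac i2\,Y^{-1}d\overline Z\,Y^{-1}$, we conclude that
\[
\debar(\beta^\eta)\,=\,-\frac\pi\kappa\,\debar\tr\big(Y^{-1}dZ\big)
\,=\,\frac\pi\kappa\cdot\frac i2\,\tr\big(Y^{-1}d\overline Z\wedge Y^{-1}dZ\big)
\,=\,-\frac\pi\kappa\,\tau^*\omega_S\, .\qedhere
\]
\end{proof}

\section{The Hodge type of the intrinsic form}\label{se5}

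A class in $H^2(S\setminus\Delta,\C)$ is of \emph{pure type $(1,1)$} if it is the restriction of
a class in $H^{1,1}(S)$. Let $p,q:S\longrightarrow C$ be the two projections. We cancel the pole
as in Section \ref{se3}, now for all $x$ at once.

\begin{proof}[Proof of Theorem \ref{th3}]
A change of the coordinate $z$ alters $dz_1/(z_2-z_1)$ by a holomorphic section of $p^*K_C$. A
partition of unity therefore yields a smooth section $\Phi$ of $p^*K_C$ over $S\setminus\Delta$
such that, in every coordinate, $\Phi-dz_1/(z_2-z_1)$ is smooth across $\Delta$. Regard $\Phi$
as a $1$--form. By \eqref{bidiff},
$$
\gamma\,:=\,\teta-d\Phi
$$
extends to a smooth closed $2$--form on $S$. Its class restricts to that of $\teta$ on
$S\setminus\Delta$.

Over a coordinate disc in the first factor, write $\Phi(x,y)=\varphi_x(y)\,dz_1$. Each
$\varphi_x$ is a test function at $x$, and
$$
\gamma\,=\,dz_1\wedge(\eta_x+d\varphi_x)+(\text{a multiple of } dz_1\wedge d\overline z_1)\, ,
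$$
where $d\varphi_x$ is the differential in $y$. Let $\theta,\theta'$ be holomorphic $1$--forms on
$C$. Since $\gamma$ is divisible by $dz_1$, we have
$\gamma\wedge p^*\theta\wedge q^*\theta'=0$. The class of $\eta_x+d\varphi_x$ lies in
$H^{0,1}(C)$ by Lemma \ref{energy}, so $\int_C(\eta_x+d\varphi_x)\wedge\overline{\theta'}=0$ for
every $x$. Fubini's theorem then gives
$$
\int_S\gamma\wedge p^*\overline\theta\wedge q^*\overline{\theta'}\,=\,0\, .
$$
The forms $p^*\theta\wedge q^*\theta'$ span $H^{2,0}(S)$. Thus $[\gamma]$ is orthogonal to
$H^{2,0}(S)\oplus H^{0,2}(S)$ for the cup product, which means that $[\gamma]\in H^{1,1}(S)$.

For uniqueness, let $\xi$ be the difference of two sections that restrict to $1$ on $\Delta$ and
are of pure type $(1,1)$. It has at most a simple pole along $\Delta$. The residue theorem on
the curves $\{x\}\times C$ shows that it has no pole at all, so $[\xi]\in H^{2,0}(S)$. By the
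Gysin sequence, the kernel of $H^2(S,\C)\longrightarrow H^2(S\setminus\Delta,\C)$ is spanned by
$[\Delta]\in H^{1,1}(S)$. Hence $[\xi]$ also lies in $H^{1,1}(S)$, and $\xi=0$.
\end{proof}

\end{document}
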